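\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mav}{\mu_{\rm av}^2}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Crossover law for the radiative rate enhancement of one-dimensional Frenkel excitons with intersite energy correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the factor of radiative rate enhancement $N^*$ of a Frenkel chain with nearest-neighbor coupling $J$, whose Gaussian site energies of width $\sigma$ are constant over segments of $N_c$ molecules. We prove that $N^*$ is within absolute constants of $\max\{N_c,\,N_c^{-1/3}(J/\sigma)^{2/3}\}$ for all $N_c$ and all $\sigma\le J$. At weak disorder, $N^*$ is asymptotic to $(J/\sigma)^{1/2}\Phi(\sigma N_c^2/J)$, uniformly in $N_c$, and we obtain both asymptotes of the scaling function $\Phi$. The minimum of $N^*$ lies at $N_c\sim(J/\sigma)^{1/2}$, and not at $(J/\sigma)^{1/3}$ as previously proposed. Beyond the minimum $N^*$ approaches $8N_c/\pi^2$, but this growth takes place outside the absorption band. Inside the band the oscillator strength per state saturates at order $(J/\sigma)^{1/2}$.
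\end{abstract}

\maketitle

\section{Introduction}

The excited states of a linear molecular aggregate are shared among many molecules. This gives rise to a narrow absorption line, the J band, and to a radiative rate much larger than that of a monomer. Static disorder limits both effects. They are usually described by the number of coherently bound molecules $N^*$~\cite{Knapp}, which is measured by the maximum over energy of the average oscillator strength per state~\cite{Schreiber,Fidder}.

Malyshev, Rodr\'{\i}guez, and Dom\'{\i}nguez-Adame~\cite{MRD} studied chains whose site energies are constant over segments of $N_c$ molecules. From a self-consistent estimate and from simulations, they concluded that $N^*$ first falls as $N_c^{-1/3}(J/\sigma)^{2/3}$ and then grows linearly with $N_c$. They placed the change at $N_c\approx(2\pi^2J/\sigma)^{1/3}$, and they evaluated the oscillator strength per state under the assumption of decoupled segments. Russ, Havlin, and Webman~\cite{Russ} had treated the band-edge localization length in a correlated landscape by scaling and numerics. The length $(J/\sigma)^{1/2}$ arises naturally in such arguments, and we claim no novelty for it as a heuristic scale.

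Later work on oscillator strengths has been numerical or based on scaling estimates~\cite{MM,Bednarz,Vlaming}. Spectral functions are known for white noise, from Halperin's exact solution~\cite{Halperin}, and in the semiclassical limit of smooth disorder~\cite{Prat,Khan}. There are precise results for the Lyapunov exponent and the density of states at a band edge~\cite{DG,SSB}, for white-noise eigenfunctions~\cite{DL}, and for extreme eigenvalues in correlated Gaussian potentials~\cite{CLZ}. None of these controls the ratio of absorption to density of states uniformly in energy. To our knowledge, the scaling of its maximum has not been proved even for $N_c=1$.

In this paper we establish the dependence of $N^*$ on $N_c$ for the model of Ref.~\cite{MRD}, without a self-consistency or decoupling assumption. We confirm the two power laws, correct the crossover between them, and find the asymptotically exact curve joining them. Section~\ref{model} defines the model and states the results. They are derived in Sec.~\ref{theory}, with three lemmas proved in the Appendices. Section~\ref{disc} deals with published simulations and experiments, and Sec.~\ref{summary} concludes.

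\section{Model and results}
\label{model}

We consider an open chain of $N$ molecules with Hamiltonian
\begin{equation}
H=-J\Delta+V,\qquad (\Delta u)_x=u_{x+1}-2u_x+u_{x-1},
\end{equation}
so that the clean band is $0\le E\le4J$. The chain consists of segments of $N_c$ sites. On the $j$th segment $V_x=\epsilon_j$, where the $\epsilon_j$ are independent centered Gaussian variables of variance $\sigma^2$. A normalized eigenstate $\varphi_n$ has oscillator strength $\mu_n^2=(\sum_x\varphi_{n,x})^2$. With brackets denoting the disorder average, we define
\begin{equation}
I(E)=\lim_{N\to\infty}\frac1N\Big\langle\sum_n\mu_n^2\,\delta(E-E_n)\Big\rangle,\qquad
\rho(E)=\lim_{N\to\infty}\frac1N\Big\langle\sum_n\delta(E-E_n)\Big\rangle .
\end{equation}
We show below that both limits are continuous functions and that $\rho>0$. The quantities of interest are
\begin{equation}
\mav(E)=I(E)/\rho(E),\qquad N^*=\sup_E\mav(E).
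\end{equation}

From now on $J=1$, $0<\sigma\le1$, and $L\equiv N_c$. We set
\begin{equation}
D=\sigma^2L,\quad g=\sigma L^2,\quad \ell=\max(L,D^{-1/3}),\quad W=(D/\ell)^{1/2}=\min(\sigma,D^{2/3}).
\end{equation}
Note that $W\le1$ and $W\ell^2=\max(1,g)$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. A subscript indicates dependence on a parameter.

\begin{theorem}
There is an absolute constant $\lambda_0$ such that the following holds for all $L\ge1$ and $\sigma\le1$.

(a) $\max(c\ell,\,8L/\pi^2)\le N^*\le C\ell$.

(b) For every $\lambda\ge\lambda_0$, the window $|E|\le\lambda W$ carries all but a fraction $C/\lambda$ of the oscillator strength. In this window $I\le C_\lambda/W$, and
\begin{equation}
cW^{-1/2}\le\sup_{|E|\le\lambda W}\mav(E)\le C_\lambda W^{-1/2}.
\label{inband}
\end{equation}
\end{theorem}

Part (b) identifies $W$ as the width of the J band. For $g\ge1$ one has $W=\sigma$, so the bounds in (\ref{inband}) no longer depend on $N_c$.

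To describe the full curve, consider the operator $-d^2/dx^2+\zeta_a(x)$ on the line. Here $\zeta_a$ is unit white noise averaged over consecutive intervals of length $a$, and $\zeta_0$ is white noise itself. Let $\mathcal A_a(e)$ be its zero-momentum spectral density and $\mathcal R_a(e)$ its density of states; both are determined by Eq.~(\ref{cont}) below. Put
\begin{equation}
m(a)=\sup_e\mathcal A_a(e)/\mathcal R_a(e),\qquad \Phi(g)=g^{-1/6}m(g^{2/3}).
\end{equation}
The functions $\mathcal A_0$ and $\mathcal R_0$ are those of Halperin~\cite{Halperin}.

\begin{theorem}
The function $m$ is finite, positive, and continuous on $[0,\infty)$, and $m(a)/a\to8/\pi^2$ as $a\to\infty$. As $\sigma\to0$, uniformly in $L\ge1$,
\begin{equation}
N^*=[1+o(1)]\,\sigma^{-1/2}\,\Phi(\sigma L^2).
\label{main}
\end{equation}
\end{theorem}

Thus $\Phi\simeq m(0)g^{-1/6}$ for small $g$ and $\Phi\simeq(8/\pi^2)g^{1/2}$ for large $g$. The minimum of $N^*$ over $N_c$ is asymptotic to $(J/\sigma)^{1/2}\min\Phi$, and every minimizing $N_c$ is of order $(J/\sigma)^{1/2}$.

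\section{Theoretical estimates}
\label{theory}

The difficulty is that $\mav$ is a ratio taken at a sharp energy, and both $I$ and $\rho$ are exponentially small in the tails. We first reduce $I$ to an average over a finite interval. There we bound the oscillator strength deterministically, except for rare potentials, and we compare all errors with a lower bound on $\rho$.

Throughout, $B$ denotes an interval made of whole segments and $\|\cdot\|_B$ the $\ell^2$ norm on it. We write $(\cdot,\cdot)$ for the scalar product and $(\nabla u)_x=u_{x+1}-u_x$. A \emph{solution in $B$} is a real function obeying $Hu=Eu$ at all sites of $B$ except possibly the two end sites.

\subsection{Coarse-grained disorder}

Let $k^2=\lambda W$ with $\lambda\ge1$. A \emph{$k$-cell} is an interval of whole segments with length $b=L\lceil1/(kL)\rceil$. With $\Lambda=k^4b/D$, the definitions give
\begin{equation}
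\max(L,k^{-1})\le b\le2\max(L,k^{-1})\le2\ell,\quad \ell/b\le\lambda^{1/2},\quad \lambda^{3/2}\le\Lambda\le2\lambda^2 .
\label{cells}
\end{equation}
For a cell with sites $1,\dots,b$, put $Y=b^{-1}\max_j|V_1+\dots+V_j|$. The maximum is attained at the end of a segment, so L\'evy's maximal inequality gives
\begin{equation}
\Pr(Y>yk^2)\le4e^{-y^2\Lambda/2}.
\label{levy}
\end{equation}
Summation by parts within the cell yields
\begin{equation}
\Big|\sum Vf\Big|\le Y\sum\big(|f|+4k^{-1}|\nabla f|\big).
\label{F1}
\end{equation}
Indeed, the coefficient of $|\nabla f|$ is at most $2b\le4/k$ when $b>L$, and this term is not needed when $b=L$. Taking $f=|\psi|^2$, we get
\begin{equation}
|(\psi,V\psi)|\le\tfrac12\|\nabla\psi\|^2+Z\|\psi\|^2,\qquad Z=Y+32Y^2/k^2 .
\label{F2}
\end{equation}

Next, let $\chi$ be real, and let $(H-E-i\Gamma_x)u=0$ on its support, with any real $\Gamma_x$. Multiplying by $\chi^2\bar u$ and taking real parts gives the localization identity
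\begin{equation}
\|\nabla(\chi u)\|^2+(\chi u,(V-E)\chi u)=\sum_x(\nabla\chi)_x^2\,{\rm Re}\,\bar u_xu_{x+1}.
\label{ims}
\end{equation}
Suppose that $E\le k^2$ and that $B$ consists of $k$-cells with $Y\le3k^2$. Suppose also that $0\le\chi\le1$, $|\nabla\chi|\le Ck$, and $\chi$ is supported in the interior of $B$. Then (\ref{F2}) and (\ref{ims}) imply
\begin{equation}
\|\nabla(\chi u)\|\le Ck\|u\|_B .
\label{cacc}
\end{equation}

Finally, take $k^2=W$. By (\ref{F2}), the levels of a single cell with Neumann or open ends satisfy
\begin{equation}
E_j\ge2j^2/b^2-Z,\qquad j=0,\dots,b-1 .
\label{levels}
\end{equation}
By (\ref{levy}), $\langle e^{\tau_0Z/W}\rangle\le C$ for some absolute $\tau_0\in(0,1]$. Cutting the chain into Neumann cells lowers $H$, and therefore
\begin{equation}
Z_\rho(t)\equiv\int e^{-tE}\rho\,dE\le Ct^{-1/2},\qquad 0<t\le\tau_0/W .
\label{Zrho}
\end{equation}

\subsection{Disorder averages at fixed energy}

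The map $u_x\to(-1)^xu_x$, $V\to-V$ sends $E$ to $4-E$, so it is enough to treat $E\le2$. We put
\begin{equation}
v^2=\max(E,W),\qquad \xi=\max(\ell,v^2/D),\qquad \gamma=(D/\xi)^{1/2}.
\end{equation}
For $E\le W$ these give $\xi=\ell$ and $\gamma=W$. For $W\le E\le\lambda W$ they give $\ell\le\xi\le\lambda\ell$ and $\lambda^{-1/2}W\le\gamma\le W$.

\begin{lemma}
Let $G=(H-E-i\varepsilon)^{-1}$ on a finite chain, with $\varepsilon>0$. If $h$ and $h'$ are supported in intervals of length at most $2\xi$, a distance $d$ apart, then
\begin{equation}
|\langle(h,G^rh')\rangle|\le C\gamma^{-r}e^{-cd/\xi}\|h\|\|h'\|,\qquad r=1,2 .
\label{decay}
\end{equation}
If $|E|\le\lambda W$ and $w$ is a $W^{1/2}$-cell, then $|\langle\Tr1_wG^2\rangle|\le C_\lambda|w|W^{-3/2}$.
\end{lemma}

The proof is in Appendix~\ref{A}. By the lemma, the kernels $\langle\delta(E-H)_{xy}\rangle$ are bounded, exponentially decaying, and Lipschitz in $E$, uniformly in $N$. They converge weakly as the chain grows in both directions, by strong resolvent convergence, and hence they converge pointwise. The limit $Q_{xy}(E)$ is positive semidefinite and invariant under translation by $L$. For any segment $S$,
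\begin{equation}
\rho=\frac1L\sum_{x\in S}Q_{xx},\qquad I_q\equiv\frac1L\sum_{x\in S}\sum_ye^{iq(x-y)}Q_{xy},\quad q=0,\pi .
\end{equation}
Here $I=I_0$, $I(4-E)=I_\pi(E)$, and $\rho(4-E)=\rho(E)$. Bounds on both $I_0/\rho$ and $I_\pi/\rho$ for $E\le2$ therefore cover the whole spectrum. Summing (\ref{decay}) over intervals gives
\begin{equation}
I_q\le C_\lambda W^{-1},\quad |I_q'|\le C_\lambda W^{-2},\quad |\rho'|\le C_\lambda W^{-3/2}\qquad(|E|\le\lambda W).
\label{reg}
\end{equation}

We now average over a single collective variable, as in Wegner's estimate~\cite{Wegner} and its Gaussian version~\cite{FHLM}. On $B$ write $V=\eta+U$, where $\eta$ is the mean of $V$ over $B$. The variable $\eta$ is independent of $U$ and of the rest of the chain. It has a Gaussian density $p$ of width $s=(D/|B|)^{1/2}$.

\begin{lemma}
(i) Suppose that, with probability at least $1/2$, the open-chain operator $-\Delta_B+U$ has at least $r\ge3$ levels within $y$ of $E$. Then $|B|\rho(E)\ge\frac12(r-2)p(y)$.

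(ii) Let $h$ be real and supported in $B$. Let $\mathcal G$ be a set of potentials for which every solution in $B$ obeys $(h,u)^2\le M\|u\|_B^2$. Let $P_*$ be the probability that $V+t\notin\mathcal G$ for some constant $|t|\le s$. Then
\begin{equation}
(h,Qh)\le M|B|\rho+\|h\|^2P_*/s .
\end{equation}
\end{lemma}

\emph{Proof.} On a finite chain, eliminating the sites outside $B$ gives $1_BG1_B=(T+\eta)^{-1}$, where $T=-\Delta_B+U-E-i\varepsilon-\Sigma$. The self-energy $\Sigma$ acts only on the two end sites. The $\eta$ average equals $i\int_0^\infty e^{-s^2t^2/2}e^{-itT}dt$, which is bounded by $C/s$. Almost surely $E$ is not a level of the outside chain, so $T$ becomes real symmetric as $\varepsilon\to0$. Hence
\begin{equation}
1_B\langle\delta(E-H)\rangle1_B=\Big\langle\sum_ip(\eta_i)\,u_iu_i^{\sf T}\Big\rangle ,
\label{avg}
\end{equation}
where the $u_i$ are orthonormal and $Tu_i=-\eta_iu_i$. Each $u_i$ is a solution in $B$ for the potential $U+\eta_i$. The trace of (\ref{avg}) tends to $|B|\rho$ as $N\to\infty$.

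Since $\Sigma$ has rank at most two, it changes the number of levels in an interval by at most two. This proves (i). For (ii), the terms with $U+\eta_i\in\mathcal G$ contribute at most $M$ times the trace. The others contribute at most $\|h\|^2\langle\sup_{U+\eta\notin\mathcal G}p(\eta)\rangle$. This average is at most $P_*/s$, because $\int_{-s}^sp(\eta+t)dt\ge2se^{-1/2}p(\eta)\ge s\,p(\eta)$. \hfill$\square$

Part (i) leads to the following bounds, proved in Appendix~\ref{B}.

\begin{lemma}
If $|E|\le k^2=\lambda W$ with $\lambda\ge1$, then $\rho\ge cW^{-1/2}e^{-C\Lambda}$. If $\lambda_0W\le E\le2$, then $\rho\ge c/(\xi\gamma)$.
\end{lemma}

To apply part (ii), take a multiple $X$ of $L$ with $R\equiv X/\xi\ge1$. Let $\phi(x)=\cos^2(\pi x/2X)$ for $|x|\le X$ and $\phi=0$ elsewhere. Its translates by multiples of $X$ sum to one. Put
\[
h_n=e^{iqx}\sum_{|j|\le n}\phi(x-jX),
\]
and let $B$ be the central $(2n+8)X$ sites. By periodicity, $(2n+1)XI_q=(h_n,Qe^{iqx})$. The function $e^{iqx}-h_{n+2}$ is supported at distance at least $X$ from $h_n$, so by (\ref{decay}) it contributes at most $C\xi\gamma^{-1}e^{-cR}$. The Schwarz inequality bounds $(h_n,Qh_{n+2})$ by the larger of the two diagonal terms. Thus, if the hypothesis of Lemma~2(ii) holds for both $h_n$ and $h_{n+2}$,
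\begin{equation}
I_q\le\frac{2n+8}{2n+1}\,M\rho+\frac{C_n}{\gamma}\big(e^{-cR}+R^{1/2}P_*\big).
\label{master}
\end{equation}

\subsection{Upper bounds}
\label{upper}

\emph{The J band.} Equation~(\ref{reg}) and Lemma~3 give
\begin{equation}
I_q/\rho\le C_\lambda W^{-1/2},\qquad|E|\le\lambda W .
\label{center}
\end{equation}

\emph{The blue wing.} Let $E=k^2=\lambda W\le2$ with $\lambda\ge\lambda_0$. Take $n=0$, and choose $X$ to be a multiple of $b$ with $K\ln\lambda\le R\le K\ln\lambda+2$. Here $K$ is a large absolute constant. Let $\mathcal G$ require $Y\le yk^2$ in every $k$-cell of $B$, where $y^2=K\Lambda^{-1}\ln\lambda$. For $\lambda_0$ large we have $y\le1$ and $s\le yk^2/2$.

There are at most $CR\lambda^{3/2}$ cells, so $P_*\le CR\lambda^{3/2-K/8}$ by (\ref{levy}). Lemma~3 gives $\gamma^{-1}\le C\lambda\ell\rho$. For $K$ large, the last term of (\ref{master}) is therefore at most $C\ell\rho/\lambda$.

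Let $E_q=2-2\cos q$, and let $h$ be $h_0$ or $h_2$. Every solution obeys
\begin{equation}
(E-E_q)(h,u)=((-\Delta-E_q)h,u)+(Vh,u),
\label{parts}
\end{equation}
with $|E-E_q|\ge k^2$. The first term on the right is at most $CX^{-3/2}\|u\|_B$. The second is at most $Cy|E-E_q|X^{1/2}\|u\|_B$ on $\mathcal G$. For $q=0$ this follows from (\ref{F1}) and (\ref{cacc}). For $q=\pi$ it follows from (\ref{F1}) and $\sum|\nabla f|\le2\sum|f|$. We may thus take $M=C(X^{-3}k^{-4}+y^2X)$. Since $X^{-3}k^{-4}\le\ell\lambda^{-2}$ and $\xi/\Lambda\le\ell\lambda^{-1/2}$, we obtain
\begin{equation}
I_q/\rho\le C\ell\,\lambda^{-1/2}\ln^2\lambda,\qquad \lambda_0W\le E=\lambda W\le2 .
\label{blue}
\end{equation}

\emph{The red tail.} Let $E=-k^2=-\lambda W$ with $\lambda\ge\lambda_0$, and again take $n=0$. Call a $k$-cell bad if $Y>k^2/10$. In any other cell $Z\le k^2/2$. Group the cells of $B$ into blocks of $K_1$ cells, and let $a_i$ be the norm of a solution on the $i$th block.

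Suppose that block $i$ and its two neighbors contain no bad cell. Apply (\ref{ims}) with $\chi=1$ on the block, falling linearly to zero across its neighbors. Together with (\ref{F2}) this gives
\[
k^2a_i^2\le C(K_1b)^{-2}(a_{i-1}^2+a_i^2+a_{i+1}^2).
\]
Because $kb\ge1$, a large absolute $K_1$ ensures
\begin{equation}
a_i\le\tfrac14(a_{i-1}+a_{i+1}).
\label{agmon}
\end{equation}
Let $\mathcal G$ require at most $\nu$ bad cells. Then (\ref{agmon}) can fail for at most $3\nu+2$ blocks, counting the two end blocks. Summing it over the others gives $\sum_ia_i\le2(3\nu+2)^{1/2}\|u\|_B$. Hence $\sum_B|u|\le C_\nu b^{1/2}\|u\|_B$, and we may take $M=C_\nu b$.

Choose $X$ to be a multiple of $K_1b$ with $K\Lambda\le R\le CK\Lambda$. Then $B$ has at most $CK\Lambda^2$ cells. They are independent and $s\le W\le k^2/20$, so
\[
P_*\le(CK\Lambda^2e^{-c\Lambda})^{\nu+1}.
\]
On the other hand, Lemma~3 gives $b\rho\ge c\lambda^{-1/2}W^{-1}e^{-C\Lambda}$. Fix $K$, then $\nu$, and then $\lambda_0$ large enough. The last term of (\ref{master}) is then at most $Cb\rho$, and
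\begin{equation}
I_q/\rho\le C\big(L+|E|^{-1/2}\big),\qquad E\le-\lambda_0W .
\label{red}
\end{equation}

Since $W^{-1/2}\le\ell$, Eqs.~(\ref{center}), (\ref{blue}), and (\ref{red}) prove $N^*\le C\ell$. Equations~(\ref{reg}) and (\ref{center}) also give the upper bounds in Theorem~1(b).

\subsection{Lower bounds}

Let $x(t)$ be a walk that jumps to each neighbor at unit rate, started uniformly in one segment. Let $\tau_j$ be the time it spends in segment $j$ up to time $t$, and let $\mathbb E$ denote the average over walks. The Feynman--Kac formula and the Gaussian average give
\begin{equation}
Z_I(t)\equiv\int e^{-tE}I\,dE=\mathbb E\,\omega,\qquad Z_\rho(t)=\mathbb E[\omega;\,x(t)=x(0)],\qquad \omega=e^{\frac12\sigma^2\sum_j\tau_j^2}.
\label{FK}
\end{equation}
The bound $\omega\le e^{\sigma^2t^2/2}$ justifies the limit $N\to\infty$. Clearly $\int I\,dE=1$ and $1\le Z_I\le N^*Z_\rho$.

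At $t_0=\tau_0/W$ we have
\begin{equation}
Z_I(t_0)\le C.
\label{ZI}
\end{equation}
For $g\ge1$ this follows from the bound on $\omega$. For $g\le1$ it follows from $N^*\le C\ell=CW^{-1/2}$ and (\ref{Zrho}). The oscillator strength below $-\lambda W$ is therefore at most $Ce^{-\tau_0\lambda}$. For $t=t_0/\lambda$, the inequality $Z_I(t)\ge1$ and convexity give
\[
\int_0^\infty(1-e^{-tE})I\,dE\le\int_{-\infty}^0(e^{t|E|}-1)I\,dE\le Z_I(t_0)/\lambda .
\]
So the oscillator strength above $\lambda W$ is at most $C/\lambda$.

For $\lambda_0$ large, the window $|E|\le\lambda_0W$ thus carries at least half of the oscillator strength. By (\ref{Zrho}) it contains at most $CW^{1/2}$ states per site. This proves the lower bound in (\ref{inband}) and completes Theorem~1(b).

The remaining information comes from deep isolated segments, which are treated in Appendix~\ref{C}.

\begin{lemma}
(i) $N^*\ge8L/\pi^2$, and $m(a)\ge8a/\pi^2$.

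(ii) Along any sequence with $L\to\infty$, $\inf g>0$, and $E/\sigma\to-\infty$, one has $\limsup I_q/(L\rho)\le8/\pi^2$.
\end{lemma}

Since $\ell=\max(L,W^{-1/2})$, part (i) and Eq.~(\ref{inband}) complete Theorem~1(a).

\subsection{Crossover from short to long correlations}

Put $\delta=D^{1/3}$, so that $L\delta=g^{2/3}$ and $\delta^{-1}=\sigma^{-1/2}g^{-1/6}$. To prove Theorem~2 we consider sequences with $\sigma\to0$ and $L\delta\to a\in[0,\infty]$.

Suppose first that $a=\infty$. Then $\ell=L$ and $W^{-1/2}=o(L)$. For fixed $\lambda$, the bound (\ref{center}) is $o(L)$. Outside that window we use (\ref{blue}) and Lemma~4(ii), and then let $\lambda\to\infty$. Together with Lemma~4(i), this gives
\begin{equation}
N^*/L\to8/\pi^2 .
\label{long}
\end{equation}

Now let $a<\infty$. Then $\delta\to0$, while $W/\delta^2$ and $\ell\delta$ stay between positive constants. Take a Brownian motion with generator $d^2/dx^2$, started uniformly in $[0,a]$ and run for a time $\tau$. Let $\Omega_a$ be $a^{-1}$ times the sum of the squared occupation times of the intervals $[ja,(j+1)a)$. Let $\Omega_0$ be the integral of the squared local time. The continuum form of (\ref{FK}) is
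\begin{equation}
\int e^{-\tau e}\mathcal A_a\,de=\mathbb E\,e^{\Omega_a/2},\qquad
\int e^{-\tau e}\mathcal R_a\,de=(4\pi\tau)^{-1/2}\,\mathbb E_{\rm bridge}\,e^{\Omega_a/2}.
\label{cont}
\end{equation}
With lengths measured in units of $\delta^{-1}$ and $t=\tau/\delta^2$, the quantity $\sigma^2\sum\tau_j^2$ is exactly the functional $\Omega_{L\delta}$ of the rescaled walk. For $a>0$ it converges in law to $\Omega_a$, by Donsker's theorem and its bridge version.

For $a=0$, merge the segments into intervals of rescaled length tending to $\varepsilon>0$. The merged functional converges in law to $\Omega_\varepsilon$, and by the Schwarz inequality it is no larger than the original one. The mean of the original functional is
\[
\int_0^\tau\!\!\int_0^\tau(L\delta)^{-1}\,\mathbb E\big(1-|x(r/\delta^2)-x(r'/\delta^2)|/L\big)_+\,dr\,dr' .
\]
By the local limit theorem, the integrand tends to the density at zero of the Brownian increment. For free and closed walks alike, it is bounded by $C|r-r'|^{-1/2}+C(\tau-|r-r'|)^{-1/2}$. The mean therefore tends to that of $\Omega_0$. Since $\Omega_\varepsilon\to\Omega_0$ in $L^1$, the nonnegative difference between the two functionals has vanishing mean as $\varepsilon\to0$. This proves convergence in law for $a=0$.

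The weights $\omega$ are uniformly integrable for small $\tau$. For $a>0$ they are bounded. For $a=0$ we note that $\omega^2$ is $\omega$ with $\sigma^2$ doubled, and apply (\ref{Zrho}) and (\ref{ZI}). The Laplace transforms thus converge on an interval of $\tau$, which implies vague convergence of the measures. The derivative bounds (\ref{reg}) upgrade this to locally uniform convergence,
\begin{equation}
\delta^2I(\delta^2e)\to\mathcal A_a(e),\qquad \delta\,\rho(\delta^2e)\to\mathcal R_a(e),
\label{conv}
\end{equation}
and $\mathcal R_a>0$ by Lemma~3. In particular, $\liminf\delta N^*\ge m(a)$.

For the reverse inequality, fix a large $\lambda$ and divide the energy axis into four regions.
\begin{enumerate}
\item For $|E|\le\lambda W$, Eq.~(\ref{conv}) gives $\limsup\sup\delta\mav\le m(a)$.
\item Near the upper edge, $|4-E|\le\lambda W$, the oscillator strength tends to zero by Theorem~1(b). The derivative bound in (\ref{reg}) then forces $WI\to0$ uniformly, so $\delta\mav\to0$ by Lemma~3.
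\item Between these two windows, Eq.~(\ref{blue}) makes $\delta\mav$ arbitrarily small for large $\lambda$.
\item In the two tails, Eq.~(\ref{red}) does the same if $a=0$. If $a>0$, Lemma~4 bounds $\limsup\sup\delta\mav$ by $8a/\pi^2\le m(a)$, up to an error that vanishes as $\lambda\to\infty$.
\end{enumerate}
Hence $\delta N^*\to m(a)$ along every such sequence.

Every $a\ge0$ is reached by some sequence, so Theorem~1(a) shows that $m$ is finite and positive. A diagonal choice of sequences shows that $m$ is continuous and, by (\ref{long}), that $m(a)/a\to8/\pi^2$. Finally, any sequence with $\sigma\to0$ has a subsequence along which $L\delta$ converges in $[0,\infty]$. This gives the uniformity in (\ref{main}) and completes Theorem~2.

\section{Discussion of published simulations and experiments}
\label{disc}

The crossover of Ref.~\cite{MRD} was obtained by comparing $\sigma$ with the coupling, of order $J/N_c^3$, between the lowest modes of two segments. That comparison omits the coupling of a lowest mode to the excited modes of its neighbors. Theorem~2 shows that $N^*$ continues to follow the $N_c^{-1/3}$ law throughout $(J/\sigma)^{1/3}\ll N_c\ll(J/\sigma)^{1/2}$. At the proposed crossover, $N^*$ is of order $(J/\sigma)^{5/9}$, which is much larger than $N_c$ at weak disorder. The exponent $1/2$ is also what results from setting the short-range estimate of Ref.~\cite{MRD} equal to $N_c$.

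The simulations in that work found a minimum near $N_c=4$ for $\sigma=0.2J$. A single value of $\sigma$ cannot distinguish the two exponents. Equation~(\ref{main}) predicts that, for long chains and weak disorder, plots of $N^*(\sigma/J)^{1/2}$ against $\sigma N_c^2/J$ collapse onto one curve. At large $g$, however, the maximum of $\mav$ lies outside every window $|E|\le\lambda\sigma$, where very few states are sampled.

The same distinction matters for experiments. For aggregates of the dye TDBC, Moll \emph{et al.}~\cite{Moll} inferred a correlation length of several hundred molecules. In Ref.~\cite{MRD} this was judged inconsistent with a localization length of about forty, on the basis that the two lengths coincide beyond the crossover. By (\ref{inband}), the oscillator strength per state in the J band stays bounded however large $N_c$ becomes. For this measure of coherence, a long correlation length and a moderate enhancement are compatible. We have not evaluated the constants needed for a quantitative fit.

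\section{Summary and concluding remarks}
\label{summary}

We have proved that the enhancement factor of a chain with segmentwise constant Gaussian disorder is of order $\max\{N_c,N_c^{-1/3}(J/\sigma)^{2/3}\}$. At weak disorder it follows the one-parameter law (\ref{main}), whose short-range amplitude is fixed by Halperin's functions and whose long-range amplitude is $8/\pi^2$. The crossover occurs at $N_c\sim(J/\sigma)^{1/2}$. Beyond it, the width of the J band and the enhancement within the band both saturate.

The results concern long chains with nearest-neighbor coupling. We have not shown that the minimum of $\Phi$ is unique, and the full dipolar coupling remains to be treated.

\appendix

\section{Decay of the averaged resolvent}
\label{A}

We prove Lemma~1 by combining a current estimate with a complex translation of the Gaussian variables. The latter device was used for mean Green functions by Poirot~\cite{Poirot}.

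Let $B$ be the smallest interval of segments containing both supports, so that $|B|\le d+C\xi$. Shift $\epsilon_j\to\epsilon_j-i\Gamma$ in $B$, with $\Gamma=\alpha\gamma$ and $0<\alpha\le1$. This is allowed because $G$ is analytic and bounded for ${\rm Im}\,\epsilon_j\le0$. The modulus of the Gaussian density is multiplied by
\begin{equation}
e^{\Gamma^2|B|/2D}=e^{\alpha^2|B|/2\xi}.
\label{cost}
\end{equation}
Let $\tilde G$ be the shifted resolvent, $u=\tilde Gh'$, and $\Gamma_x=\varepsilon+\Gamma1_B(x)$. From $\sum\Gamma_x|u_x|^2={\rm Im}(h',u)\le\|h'\|\|u\|_B$ we get
\[
\sum_x\Gamma_x|u_x|^2\le\|h'\|^2/\Gamma .
\]
This settles the case of overlapping intervals. Otherwise we may assume that $h$ lies to the right of $h'$. There the current
\[
j_x={\rm Im}\,\bar u_xu_{x+1}=\sum_{y>x}\Gamma_y|u_y|^2
\]
is nonnegative and nonincreasing.

Divide the space between the supports into groups of four $v$-cells. Call a group good if $Y\le3v^2$ in all four cells. By (\ref{levy}), the groups are independently good with probability at least $1/2$. On a good group $B'$, choose a tent function $\chi$ vanishing at the end sites, with $\sum\chi_x\chi_{x+1}\ge cb$ and $|\nabla\chi|\le C/b$. Then (\ref{cacc}) gives
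\[
cb\,j_{\rm out}\le\sum\chi_x\chi_{x+1}j_x\le\|\chi u\|\|\nabla(\chi u)\|\le Cv\|u\|_{B'}^2\le\frac{Cv}{\Gamma}(j_{\rm in}-j_{\rm out}).
\]
Since $\Gamma/v\ge\alpha/\xi$ and $b\le2\xi$, each good group reduces the current by a factor $e^{-c\alpha b/\xi}$.

The quantity $\Gamma\|u\|^2$ on the support of $h$ is bounded by the current arriving there. Averaging over the independent groups, we find
\[
\langle|(h,\tilde Gh')|\rangle\le C\Gamma^{-1}e^{-c\alpha d/\xi}\|h\|\|h'\| .
\]
For a small absolute $\alpha$ this gain exceeds the cost (\ref{cost}), which proves (\ref{decay}) for $r=1$.

For $r=2$, write $G^2=\sum_{w'}G1_{w'}G$, where the intervals $w'$ have length of order $\xi$. In each term let $B$ contain $w'$ as well. Since $\tilde G$ is symmetric, the term is bounded by $\|1_{w'}\tilde G\bar h\|\|1_{w'}\tilde Gh'\|$. One of these factors involves a distance of at least $|B|/2-C\xi$, and the other is bounded by the overlapping estimate. Decreasing $\alpha$ if necessary, we can sum over $w'$.

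For the trace, let the $w'$ be $W^{1/2}$-cells. The shifted terms are bounded by the squared Hilbert--Schmidt norms of $1_{w'}\tilde G1_w$. For $w'\ne w$ this block has rank one, so the previous estimate applies, and these terms sum to at most $C_\lambda W^{-2}$. The diagonal block differs from the resolvent of the isolated cell by an operator of rank at most two and norm at most $2/\Gamma$. For the isolated cell, (\ref{levels}) gives
\[
\sum_j|E_j-E-i\Gamma|^{-2}\le\Gamma^{-2}\big[1+b(Z+2\lambda W)^{1/2}\big]+CbW^{-3/2}.
\]
The mean is at most $C_\lambda bW^{-3/2}$. Since $bW^{1/2}\ge1$, the lemma follows.

\section{Lower bounds on the density of states}
\label{B}

For the first bound of Lemma~3, let $B$ consist of three $k$-cells. With probability at least $1/2$ all three have $Y\le3k^2$, and then $|\eta|\le3k^2$. By (\ref{F2}) and the min-max principle, the lowest $r=\lfloor3b\min(1,k)\rfloor\ge3$ levels of $-\Delta_B+U$ lie within $Ck^2$ of $E$. Moreover, $r-2\ge cbW^{1/2}$ and $p(Ck^2)\ge cW^{-1}e^{-C\Lambda}$. Lemma~2(i) gives the claim.

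For the second bound, take $|B|=L\lceil\xi/L\rceil$. Put $E_\pm=E\pm K\gamma=2-2\cos\kappa_\pm$. If $\lambda_0\ge2K$, then $\sin\kappa_\pm$ is comparable to $v$, and $\kappa_+-\kappa_-\ge cK\gamma/v$.

At either energy, introduce Pr\"ufer variables~\cite{PF} by $u_x=r_x\sin\theta_x$ and $u_{x-1}=r_x\sin(\theta_x-\kappa)$, with $u_0=0$. They obey
\[
\cot(\theta_{x+1}-\kappa)=\cot\theta_x+\alpha_x,\qquad \alpha_x=V_x/\sin\kappa .
\]
By Sturm's theorem, the number of levels of $-\Delta_B+V$ below that energy is $\theta_{|B|+1}/\pi+O(1)$.

The angle $\theta_{x+1}-\kappa$ is obtained from $\theta_x$ by the flow $\dot\theta=-\sin^2\theta$, run for a time $\alpha_x$. Consider a segment entered with angle $\theta$, on which $\alpha_x=\alpha$. The phase gained in excess of $L\kappa$ is at most $L|\alpha|$ in modulus, and it equals
\[
-\alpha\sum_{j=0}^{L-1}\sin^2(\theta+j\kappa)+O(L^2\alpha^2).
\]
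The leading term has zero mean given the preceding segments.

Put $\Theta=\gamma\xi/v=(D\xi)^{1/2}/v\ge1$. If $\xi=v^2/D$, the total excess phase has mean modulus at most $C(D|B|)^{1/2}/v+CD|B|/v^2\le C\Theta$. Otherwise $B$ is a single segment, and the bound $L|\alpha|$ gives the same conclusion.

By Markov's inequality, for $K$ large the following holds with probability at least $1/2$: there are at least $(cK-C)\Theta\ge3$ levels between $E_-$ and $E_+$, and $|\eta|\le K\gamma$. Lemma~2(i) with $y=2K\gamma$ then gives $\xi\rho\ge c/\gamma$.

\section{Oscillator strength of deep segments}
\label{C}

\emph{Proof of Lemma~4(i).} Fix the parameters and a segment $S$, and let $t\to\infty$ in $N^*\ge Z_I/Z_\rho$. Put $\beta=\sigma^2t$ and $H_\beta=-\Delta+\beta1_{S^c}$. If a walk spends a time $t'$ outside $S$, then
\[
e^{-\beta t'}\le\omega\,e^{-\sigma^2t^2/2}\le e^{-\beta t'+\sigma^2t'^2}.
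\]
The left inequality gives $LZ_I\ge e^{\sigma^2t^2/2}(1_S,e^{-tH_\beta}1_S)$.

To bound $Z_\rho$, fix $\theta$ such that $\sigma^2\theta/2$ exceeds the ground energy $E_1$ of an isolated segment. Closed walks with every $\tau_j<t-\theta$ have $\omega\le e^{\sigma^2t(t-\theta)/2}$. Any other closed walk has a unique dominant segment, which we translate to $S$ while summing over all starting sites. For these walks $t'\le\theta$ and $1\le\tau_S/(t-\theta)$. By cyclicity of the trace, the factor $\tau_S$ can be replaced by $t1_S$. With $\beta'=\beta-\sigma^2\theta$, we obtain
\[
LZ_\rho\,e^{-\sigma^2t^2/2}\le Le^{-\sigma^2\theta t/2}+\frac{t}{t-\theta}\Tr1_Se^{-tH_{\beta'}} .
\]

As $\beta\to\infty$, the ground state of the square well $H_\beta$ converges to that of the isolated segment, and its gap stays bounded below. Its energy satisfies $e_\beta\le E_1$. The derivative $de_\beta/d\beta$ is the weight of the state outside $S$, which is $O(\beta^{-2})$. Hence $t(e_\beta-e_{\beta'})\to0$, and
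\[
N^*\ge\frac2{L+1}\cot^2\frac{\pi}{2(L+1)}\ge\frac{8L}{\pi^2}.
\]
The last step uses $\cot^2x\ge x^{-2}-2/3$.

The same argument applies to (\ref{cont}), with segment length $a$ and $\sigma^2=1/a$. There $de_\beta/d\beta=O(\beta^{-3/2})$, which still suffices. The excited states remain negligible because $\Tr1_Se^{-H_\beta}\le a(4\pi)^{-1/2}$. This gives $m(a)\ge8a/\pi^2$.

\emph{Proof of Lemma~4(ii).} Constants may now depend on $\inf g$, so that $\ell\le CL$ and $W\ge c\sigma$. Put $\lambda=|E|/\sigma$. Lemma~2(i), applied to a single segment, gives
\[
L\rho\ge c\sigma^{-1}\exp\big[-(|E|+9\pi^2/L^2)^2/2\sigma^2\big].
\]
We use (\ref{master}) with $n$ fixed and $R$ of order $\lambda^3$. Let $\mathcal G$ require that at most one segment of $B$ has $\epsilon_j<0.9E$, and that none has $\epsilon_j<E-3$. Since $s\le\sigma\le1$,
\[
P_*\le C_nR^2\big[e^{-(0.9\lambda-1)^2}+e^{-(|E|+2)^2/2\sigma^2}\big].
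\]
Now $9\pi^2/L^2\le\min(1,C\sigma)$ for large $L$, and $0.81>1/2$. The last term of (\ref{master}) is therefore $o(L\rho)$. It remains to show that we may take $M=[8/\pi^2+o(1)]L$, after which we let $n\to\infty$.

Take any sequence of potentials in $\mathcal G$ and of solutions with $\|u\|_B=1$. Outside the exceptional segment $S$ we have $V-E\ge k^2\equiv|E|/10$, and $kL\to\infty$. Identity~(\ref{ims}) gives (\ref{agmon}) there for blocks of $K_1\lceil1/k\rceil$ sites, apart from a bounded number of end blocks. Hence
\[
\sum_{B\setminus S}|u|\le C\lceil1/k\rceil^{1/2}=o(L^{1/2}).
\]
We may assume that $S$ exists and meets the support of $h_{n+2}$. The envelopes of $h_n$ and $h_{n+2}$ are at most one and vary by $o(1)$ over $S$. It is thus enough to bound $A=L^{-1/2}|\sum_Se^{iqx}u_x|$. In $S$ we have $-\Delta u=E'u$, with $E'=E-\epsilon_S\le3$. After passing to a subsequence, there are two cases.

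In the first case $L^2|E'-E_q|\to\infty$, which always holds for $q=\pi$. Insert a smooth cutoff supported inside $S$, equal to one except on end pieces of length $\varepsilon L$. Summing by parts as in (\ref{parts}) gives
\[
A\le(2\varepsilon)^{1/2}+\frac{C\varepsilon^{-3/2}}{L^2|E'-E_q|}.
\]
Since $\varepsilon$ is arbitrary, $A\to0$.

In the second case $q=0$ and $L^2E'$ tends to a finite limit $e$. Apply (\ref{ims}) with $\chi=1$ on $S$, falling linearly across the adjacent segments. This gives
\[
\|\nabla(\chi u)\|^2+k^2\|\chi u\|_{S^c}^2\le CL^{-2}.
\]
Rescale $S$ to $[0,1]$. The linear interpolations of $L^{1/2}\chi u$ are then bounded in $H^1$, and their norm outside $[0,1]$ tends to zero. A subsequence converges uniformly to a function $f$ with $f(0)=f(1)=0$, $-f''=ef$ in $(0,1)$, and $\int f^2\le1$. Such a function is a multiple of some $\sin j\pi x$. Therefore $A^2\to(\int f)^2\le8/\pi^2$, which completes the proof.

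\end{document}
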